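\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Multiplicative dynamical sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over an arbitrary field, all multiplicative sequences which
satisfy a rational recurrence, linear or not, and all those which are computed
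from the digits of the argument by composing rational maps.
\end{abstract}

\maketitle

\section{Introduction}

A sequence is \emph{dynamical} if it is obtained by evaluating a rational
function along an orbit of a rational self-map of an algebraic variety. The
basic examples are the solutions of recurrences
\begin{equation}\label{eq:rec}
 f(n+d)=\frac{A\big(n,f(n),\dots,f(n+d-1)\big)}{B\big(n,f(n),\dots,f(n+d-1)\big)},
\end{equation}
where $A$ and $B$ are polynomials and the denominator is non-zero for all large
$n$. Such sequences occur in arithmetic dynamics, combinatorics and automata
theory, see \cite{BCH, BellSun, CMPPS}. In characteristic $0$ they include the
coefficient sequences of all $D$-finite power series, but the class is much
wider: it also contains $2^{n^2}$, $2^{2^n}$ and the Somos sequences.

The question of which multiplicative\footnote{That is, $f(1)=1$ and
$f(mn)=f(m)f(n)$ whenever $m$ and $n$ are coprime.} functions satisfy a
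recurrence goes back to S\'ark\"ozy \cite{Sarkozy}. He showed that a
complex-valued multiplicative solution of a linear recurrence with constant
coefficients either has finite support or equals $n^r\chi(n)$, with $r$ an
integer and $\chi$ periodic. B\'ezivin \cite{Bezivin} reached the same
conclusion for linear recurrences with polynomial coefficients, provided that
the solution is real or nowhere zero. This proviso was removed by Bell, Bruin
and Coons \cite[Theorem 1.6]{BBC}.

The proofs in \cite{Bezivin, BBC} study the singularities of
$\sum f(n)z^n$, which are controlled by a linear differential equation. A
nonlinear recurrence supplies no such equation, and its solutions may grow
doubly exponentially. To our knowledge the problem has remained open in the
nonlinear case, even for $B=1$. The closest result we know of is due to Bell,
Chen and Hossain \cite{BCH}, who describe the dynamical sequences with values in
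a finitely generated multiplicative group. The values of a multiplicative
function, however, usually generate a group of infinite rank. Our first theorem
solves the problem for all dynamical sequences and in every characteristic.

\begin{theorem}\label{th:A}
Let $K$ be a field and let $f\colon\N\to K$ be multiplicative and dynamical.
Then
\begin{equation}\label{eq:A}
 f(n)=n^r\chi(n)\qquad(n\in\N),
\end{equation}
where $\chi\colon\N\to K$ is multiplicative and eventually periodic, $r\in\Z$,
and $r=0$ if $K$ has positive characteristic. Conversely, all sequences of this
form are multiplicative and dynamical.
\end{theorem}

\begin{remark}\label{rk:periodic}
A function $\chi$ as above has finite support or else is periodic
\cite[Lemma 3.2]{KLM}. Thus nonlinear recurrences have no multiplicative
solutions beyond the ones already known from the linear theory.
\end{remark}

There is a parallel line of work on recurrences which pass from $n$ to $kn+j$
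instead of $n+1$. Following Klurman and Kurlberg \cite{KK} and Konieczny
\cite{Kon}, the multiplicative automatic sequences were classified by
Konieczny, Lema\'nczyk and M\"ullner \cite{KLM}. Recently, Bell and Smertnig
\cite{BellSm} extended the classification, in characteristic $0$, to the
$k$-regular sequences of \cite{AS92} and to the coefficients of Mahler series.
These two classes are again defined by linear equations. We call a sequence
\emph{$k$-dynamical} if it is computed by an automaton whose states are points
of a variety and whose transitions are rational maps (see Definition
\ref{def:dyn}). This covers the $k$-automatic and the $k$-regular sequences, as
well as the sequences computed by polynomial automata \cite{BDSW} which process
the most significant digit first.

\begin{theorem}\label{th:B}
Let $K$ be a field, let $k\geq2$, and let $f\colon\N\to K$ be multiplicative and
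$k$-dynamical. If $k$ is not a prime power, then $f$ has the form \eqref{eq:A}.
If $k$ is a power of a prime $p$, then
\begin{equation}\label{eq:B}
 f(p^im)=g(i)\,m^r\chi(m)\qquad(i\geq0,\ p\nmid m),
\end{equation}
where $r$ and $\chi$ are as in Theorem \ref{th:A} and $g$ is a dynamical
sequence with $g(0)=1$. Conversely, in both cases all sequences of the stated
form are multiplicative and $k$-dynamical.
\end{theorem}

The two theorems share most of their proof. Since the space of states has finite
dimension, sufficiently many nearby values of $f$ satisfy a homogeneous
polynomial relation. Multiplicativity carries the relation over to dilated
progressions $x,x+h,\dots,x+sh$, but only under a congruence condition on $x$
which depends on $h$. A Noetherian version of the pigeonhole principle removes
this condition, so that the relation holds for a positive proportion of all
pairs $(x,h)$. We then embed the values of $f$ in a non-archimedean local field
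and use a theorem of Frantzikinakis and Host \cite{FH} to show that such a
relation forces $f(n)/n^r$ to be a root of unity for all $n$ without small prime
factors (Proposition \ref{pr:criterion}).

Section \ref{s:dyn} contains the definitions and the Noetherian arguments.
Section \ref{s:comments} gives examples and the converse statements. The results
on multiplicative functions are collected in Section \ref{s:aux}. The proofs are
completed in Section \ref{s:dense} when $f$ has few zeros and in Section
\ref{s:sparse} otherwise. Some consequences and limitations are discussed in
Section \ref{s:remarks}.

\subsection*{Notation}
We write $\N=\{1,2,\dots\}$ and let $\N_R$ be the set of $n\in\N$ coprime to
$R$. The $p$-adic valuation is $\nu_p$, and $\Z_p$ is the ring of $p$-adic
integers. An \emph{infinite progression} is a set $\{a+qj:j\geq0\}$ with
$a,q\in\N$. A word $w$ over $\{0,\dots,k-1\}$ has length $|w|$ and represents
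the integer $[w]$ in base $k$.

\section{Dynamical sequences}\label{s:dyn}

Only elementary algebraic geometry is needed below. Varieties are
quasi-projective and may be reducible. For automatic sequences we refer to
\cite{AS03}.

\begin{definition}\label{def:dyn}
Let $k\geq1$. A sequence $f\colon\N\to K$ is \emph{$k$-dynamical} if there are a
variety $X$ over $K$, an open set $U\subset X$, a regular function $G$ on $U$,
morphisms $\Phi_0,\dots,\Phi_{k-1}\colon U\to X$ and points $x_n\in U(K)$ such
that for all $n\in\N$ we have $f(n)=G(x_n)$ and
\begin{align*}
 x_{n+1}&=\Phi_0(x_n) &&\text{if }k=1,\\
 x_{kn+j}&=\Phi_j(x_n)\quad(0\leq j<k) &&\text{if }k\geq2.
\end{align*}
\emph{Dynamical} means $1$-dynamical. We use this word also for sequences
indexed from $0$.
\end{definition}

By taking products of varieties, one sees that $k$-dynamical sequences are
closed under termwise sums and products. All the data in the definition are
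defined over a finitely generated subfield of $K$, and so the values of $f$ lie
in such a subfield.

\subsection{A topology on the integers}
Fix a $k$-dynamical sequence $f$. We may extend $K$ so that it is algebraically
closed and contains an element $\tau\neq0$ which is not a root of unity. After
adjoining the coordinate $\tau^n$ to $x_n$, the points $x_n$ are distinct. We
identify $n$ with $x_n$ and give $\N$ the induced Zariski topology. Then finite
sets are closed and $\N$ is Noetherian. In particular, every non-empty family of
closed sets has a minimal member, and $\N$ has finitely many irreducible
components.

The \emph{transition maps} are $n\mapsto n+j$ ($j\geq0$) if $k=1$, and
\[
 T_w(n)=k^{|w|}n+[w]
\]
if $k\geq2$. They are continuous. Call a sequence an \emph{observable} if it has
the form $G'(x_n)$, with $G'$ regular on an open set containing all $x_n$. The
observables form a $K$-algebra which contains $f$ and is stable under
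composition with transition maps. Their level sets are closed.

\begin{lemma}\label{le:relation}
If $s>\dim X$, then any $s+1$ observables satisfy a non-zero homogeneous
polynomial relation.
\end{lemma}
\begin{proof}
Let $G_0,\dots,G_s$ be regular on an open set $V$. The image of the map
$V\times\A^1\to\A^{s+1}$, $(x,y)\mapsto(yG_0(x),\dots,yG_s(x))$, is a cone of
dimension at most $s$.
\end{proof}

\begin{lemma}\label{le:finite}
A $k$-dynamical sequence with finitely many values is eventually periodic if
$k=1$ and $k$-automatic if $k\geq2$.
\end{lemma}
\begin{proof}
The finitely many level sets are closed, so the sequence is constant on each
irreducible component of $\N$. Each of the maps $n\mapsto n+1$, respectively
$n\mapsto kn+j$, sends every component into some component. Hence the components
serve as the states of a finite automaton computing the sequence, with unary
input if $k=1$.
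\end{proof}

\subsection{Removing congruence conditions}
The next two lemmas say that closed sets cannot distinguish residue classes to
most moduli. The first is a standard minimality argument; compare \cite{BGT}.

\begin{lemma}\label{le:orbit}
Let $\Psi$ be a continuous self-map of a Noetherian space and let
$y_{n+1}=\Psi(y_n)$ for $n\in\N$. There are $M,n_*\in\N$ with the following
property. If a closed set contains $y_n$ for all $n$ in an infinite progression
$P\subset c+M\Z$, then it contains $y_n$ for all $n\geq n_*$ with
$n\equiv c\bmod M$.
\end{lemma}
\begin{proof}
Choose an infinite progression $P_0=\{n_*+Mj:j\geq0\}$ for which the closure of
$\{y_n:n\in P_0\}$ is minimal. Let $Z$ be a closed set as in the statement, and
take $0\leq i<M$ with $n_*+i\equiv c\bmod M$. The closed set $\Psi^{-i}(Z)$
contains $y_n$ for all $n$ in the infinite progression $(P-i)\cap P_0$. By
minimality it contains $y_n$ for all $n\in P_0$.
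\end{proof}

\begin{lemma}\label{le:generic}
Let $k\geq2$. There are $\Delta,n_*\in\N$, with $k\mid\Delta$, such that $n_*$
lies in the closure of every infinite progression whose difference is coprime to
$\Delta$.
\end{lemma}
\begin{proof}
For $n\in\N$ and distinct words $v,v'$ of equal length, let $Z(n,v,v')$ be the
closure of $\{T_w(n):w\in\{v,v'\}^*\}$. Choose $(n_*,v,v')$ so that this set is
minimal, and put $\Delta=k\,\big|[v]-[v']\big|$.

Let $P$ be an infinite progression with difference $q$ coprime to $\Delta$. The
maps $T_v$ and $T_{v'}$ permute $\Z/q\Z$, so the monoid they generate there is a
finite group, of order $E$ say. It contains $T_v\circ T_{v'}^{-1}$, which is the
translation by the unit $[v]-[v']$, and therefore it is transitive. Hence
$n_1=T_w(n_*)$ belongs to $P$ for some $w\in\{v,v'\}^*$; to make $n_1$ large
enough, append copies of $v^E$ to $w$. The words $v^E$ and $v'^E$ act trivially
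modulo $q$, so $Z(n_1,v^E,v'^E)$ is contained in the closure of $P$. It is also
contained in $Z(n_*,v,v')$. By minimality the two sets are equal, and so $n_*$
lies in the closure of $P$.
\end{proof}

For $k=1$ we take $n_*$ and $\Delta=M$ from Lemma \ref{le:orbit}, applied to
$y_n=n$. For $k\geq2$ we take $n_*$ and $\Delta$ from Lemma \ref{le:generic} and
set
\[
 I_i=\big[n_*k^i,(n_*+1)k^i\big)\qquad(i\geq0).
\]

\begin{proposition}\label{pr:transfer}
Let $A$ be a polynomial and $M,q\in\N$. Suppose that
\begin{equation}\label{eq:identity}
 A\big(f(x),f(x+1),\dots,f(x+H)\big)=0
\end{equation}
for all sufficiently large $x\equiv c\bmod Mq$.
\begin{enumerate}
\item If $k=1$ and $M=\Delta$, then \eqref{eq:identity} holds for all
$x\equiv c\bmod M$ with $x\geq n_*$.
\item If $k\geq2$, $M\mid k^i$ and $(q,\Delta)=1$, then \eqref{eq:identity}
holds for all $x\equiv c\bmod M$ with $x,x+H\in I_i$.
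\end{enumerate}
\end{proposition}
\begin{proof}
In (1) the left-hand side of \eqref{eq:identity} is an observable, and Lemma
\ref{le:orbit} applies. In (2) write $x=k^in_*+a$, so that $0\leq a\leq a+H<k^i$
and $a\equiv c\bmod M$. Then
\[
 n\mapsto A\big(f(k^in+a),\dots,f(k^in+a+H)\big)
\]
is an observable. As $k$ is invertible modulo $q$, it vanishes on an infinite
progression with difference $q$. By Lemma \ref{le:generic} it vanishes at $n_*$.
\end{proof}

\section{Comments on the main theorems}\label{s:comments}

We first check that the examples from the introduction fit Definition
\ref{def:dyn}. For \eqref{eq:rec}, take $x_n=(n,f(n),\dots,f(n+d-1))$ in
$\A^{d+1}$, and add isolated points to accommodate the initial terms for which
the recurrence is not valid. A $k$-regular sequence is obtained when the maps
$\Phi_j$ and $G$ are linear, and a $k$-automatic sequence when $X$ is finite.

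Eventually periodic sequences and the sequence $n$ are $k$-dynamical for every
$k\geq1$, and so is $1/n$ in characteristic $0$. Therefore \eqref{eq:A} is always
multiplicative and $k$-dynamical. The other converse statement is part (1) of
the following lemma.

\begin{lemma}\label{le:converse}
Let $k=p^\alpha$, with $p$ prime and $\alpha\geq1$.
\begin{enumerate}
\item Every sequence of the form \eqref{eq:B} is multiplicative and
$k$-dynamical.
\item If $f$ is $k$-dynamical, then $i\mapsto f(p^i)$ is dynamical.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Multiplicativity follows from $g(0)=1$. Composing transitions shows that
$p$-dynamical sequences are $k$-dynamical, so we may take $k=p$ and treat the
factors separately. If $g$ is read off an orbit $y_{i+1}=\Psi(y_i)$, then
$x_n=y_{\nu_p(n)}$ satisfies $x_{pn}=\Psi(x_n)$ and $x_{pn+j}=y_0$ for $0<j<p$.
With $m=n/p^{\nu_p(n)}$, the digit $0$ sends the pair $(n,m)$ to $(pn,m)$ and a
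digit $j\neq0$ sends it to $(pn+j,pn+j)$. This produces $m^r$. It also produces
$\chi(m)$, once we identify large integers which are congruent modulo the period
of $\chi$.

(2) The points $(x_{p^i},\dots,x_{p^{i+\alpha-1}})\in X^\alpha$ form an orbit of
the map $(z_1,\dots,z_\alpha)\mapsto(z_2,\dots,z_\alpha,\Phi_0(z_1))$.
\end{proof}

By (2), when $k$ is a power of $p$, Theorem \ref{th:B} is really a statement
about the restriction of $f$ to $\N_p$. The freedom in the choice of $g$ does
give new examples. For instance, $n\mapsto2^{2^{\nu_2(n)}-1}$ is multiplicative
and $2$-dynamical, and it grows too fast to be regular.

\section{Auxiliary lemmata}\label{s:aux}

The goal of this section is Proposition \ref{pr:criterion}, which concerns
arbitrary multiplicative functions. Fix integers $s\geq2$ and $n_*\geq1$, an
infinite set $\cN\subset\N$, and $R,b\in\N$ such that every prime factor of $R$
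divides $b$. For $N\in\cN$ let $\cP_N$ be the set of $(x,h)\in\N^2$ with
\[
 x\equiv1\bmod R,\qquad h\equiv b\bmod R,\qquad n_*N\leq x,\qquad x+sh<(n_*+1)N.
\]
We call the elements of $\bigcup_{N\in\cN}\cP_N$ \emph{admissible}. For such a
pair, $x+th\in\N_R$ for all $0\leq t\leq s$. We will often replace $R$ by a
multiple $R'$, and $b$ by some $b'\equiv b\bmod R$ divisible by all prime factors
of $R'$. This only shrinks the set of admissible pairs.

\subsection{Uniformity}
The analytic input is the following result on Gowers norms, which relies on
Hal\'asz's theorem \cite{Halasz}.

\begin{theorem}[{\cite[Proposition 2.4 and Theorem 2.5]{FH}}]\label{th:FH}
Let $u\colon\N\to\C$ be multiplicative with $|u|\leq1$. Suppose that
\begin{equation}\label{eq:distance}
 \sum_p\frac{1-\operatorname{Re}\big(u(p)\overline{\rho(p)}p^{-iy}\big)}{p}=\infty
\end{equation}
for all Dirichlet characters $\rho$ and all $y\in\R$. Then
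$\|u\|_{U^s[N]}\to0$ as $N\to\infty$, for every $s\geq2$.
\end{theorem}

A set of primes is \emph{thin} if the sum of its reciprocals converges. We call
a multiplicative function with finitely many values \emph{pretentious} if it
agrees with a Dirichlet character at all primes outside a thin set.

\begin{corollary}\label{co:FH}
Let $u_0,\dots,u_s$ be multiplicative functions which vanish outside $\N_R$ and
whose values on $\N_R$ are roots of unity of bounded order. If at least one of
them is not pretentious, then
\[
 \frac1{|\cP_N|}\sum_{(x,h)\in\cP_N}\prod_{t=0}^su_t(x+th)\longrightarrow0
 \qquad(N\to\infty).
\]
\end{corollary}
\begin{proof}
Suppose that the series \eqref{eq:distance} converges for $u=u_t$ and some
$\rho,y$. Choose $m\geq1$ with $(u(p)\overline{\rho(p)})^m=1$ for all large $p$.
Since $1-\operatorname{Re}z^m\leq m^2(1-\operatorname{Re}z)$ for $|z|=1$, the
series $\sum_p(1-\cos(my\log p))/p$ converges, which happens only for $y=0$. As
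$u\overline\rho$ takes finitely many values, $u$ is then pretentious. So Theorem
\ref{th:FH} applies to one of the $u_t$.

The set $\cP_N$ consists of the points of a fixed coset of $R\Z^2$ in the
$N$-fold dilate of a fixed triangle, and the forms $x+th$ are pairwise
non-proportional. By the generalised von Neumann inequality \cite[Lemma 4.4 and
Proposition 7.1]{GT}, such an average of bounded functions tends to $0$ as soon
as the $U^s[(n_*+1)N]$ norm of one of them does.
\end{proof}

\subsection{Multiplicative functions with values in compact groups}

\begin{lemma}\label{le:rigid}
Let $\ell$ be a prime, let $\Gamma$ be a metrisable torsion-free abelian
pro-$\ell$ group, and let $F\colon\N_R\to\Gamma$ be multiplicative. Let
$\Omega\subset\Gamma^{s+1}$ be the closure of the set of points
$(F(x+th))_{t=0}^s$ with $(x,h)$ admissible. Suppose that $\Omega$ contains no
product of $s+1$ infinite sets. Then there are a continuous homomorphism
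$\xi\colon\Z_\ell^\times\to\Gamma$ and a multiple $Q$ of $\ell R$ such that
$F=\xi$ on $\N_Q$.
\end{lemma}
\begin{proof}
We may assume that $\ell\cdot s!$ divides $R$. We first construct $\xi$, and
then show that $F$ differs from it at the powers of only finitely many primes.

Each continuous character $\psi$ of $\Gamma$ has finite order. Extend
$\psi\circ F$ by zero outside $\N_R$, and let $\Lambda$ be the set of $\psi$ for
which this function is pretentious. Then $\Lambda$ is a subgroup of the dual
group $\widehat\Gamma$. Let $H\subset\Gamma$ be its annihilator. Let $\mu$ be a
weak limit point, as $N\to\infty$ in $\cN$, of the distributions of
$(F(x+th))_t$ for $(x,h)$ uniform in $\cP_N$. By Corollary \ref{co:FH}, the
Fourier transform of $\mu$ vanishes outside $\Lambda^{s+1}$. Thus $\mu$ is
invariant under $H^{s+1}$. Since $\mu$ is supported on $\Omega$, the set $\Omega$
contains a coset of $H^{s+1}$. It follows that $H$ is finite, hence trivial, and
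so $\Lambda=\widehat\Gamma$.

By Dirichlet's theorem, for each $\psi$ there is a unique primitive character
$\rho_\psi$ which agrees with $\psi\circ F$ outside a thin set of primes. The map
$\psi\mapsto\rho_\psi$ is a homomorphism from $\widehat\Gamma$ to the dual of
$\prod_q\Z_q^\times$. By Pontryagin duality there is a continuous homomorphism
$\xi\colon\prod_q\Z_q^\times\to\Gamma$ with $\psi\circ\xi=\rho_\psi$ for all
$\psi$. For $q\neq\ell$ the group $\Z_q^\times$ has an open pro-$q$ subgroup, so
its image in $\Gamma$ is finite and hence trivial. Thus $\xi$ factors through
$\Z_\ell^\times$. Put $F'(n)=F(n)\xi(n)^{-1}$ for $n\in\N_R$. For every open
subgroup $V\subset\Gamma$, the set
\[
 \mathcal T_V=\{p\nmid R: F'(p)\notin V\}
\]
is thin, because $V$ is the common kernel of finitely many characters.

Suppose that there are infinitely many primes $q\nmid R$ with $F'(q^{a_q})\neq1$
for some $a_q$. Divide these primes into $s+1$ infinite classes, and let $D_t$ be
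the set of finite products of distinct numbers $q^{a_q}$ from class $t$. Each set
$F'(D_t)$ is infinite. Indeed, allowing one more prime replaces a finite set $S$
of values by $S\cup\gamma S$ with $\gamma\neq1$, and this is larger than $S$
since $\gamma$ has infinite order. We will reach a contradiction by showing that
\begin{equation}\label{eq:plant}
 \big(\xi(1+tb)F'(d_t)\big)_{t=0}^s\in\Omega
 \qquad\text{for all }d_0\in D_0,\dots,d_s\in D_s.
\end{equation}

Fix the $d_t$ and an open subgroup $V$, and take $j\geq1$ with
$\xi(1+\ell^j\Z_\ell)\subset V$. By the Chinese Remainder Theorem we may impose
the congruences
\begin{equation}\label{eq:crt}
 (x,h)\equiv(1,b)\bmod R\ell^j,\qquad
 (x,h)\equiv(d_t-t,1)\bmod d_t^2\quad(0\leq t\leq s).
\end{equation}
Since the prime factors of the $d_t$ exceed $s$, these imply that $x+th=d_tm_t$
with $m_t$ coprime to $Rd_0\cdots d_s$.

For $p\nmid Rd_0\cdots d_s$, set $\kappa_p=p$ if $p\in\mathcal T_V$ and
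$\kappa_p=p^2$ otherwise, so that $\sum1/\kappa_p<\infty$. Say that $p$ excludes
$(x,h)$ if $\kappa_p\mid x+th$ for some $t$. The proportion $\delta_p$ of pairs
modulo $\kappa_p$ which are excluded is at most $(s+1)/\kappa_p$, and it is less
than $1$ because $(1,0)$ is not excluded. Hence $\prod(1-\delta_p)>0$. For fixed
$z$, the number of pairs in $\cP_N$ which satisfy \eqref{eq:crt} and are not
excluded by any $p\leq z$ is
\[
 (c+o(1))N^2\prod_{p\leq z}(1-\delta_p),
\]
with $c>0$ independent of $z$. There are at most $(n_*+1)N/\kappa_p$ positive
multiples of $\kappa_p$ below $(n_*+1)N$, so the primes $p>z$ exclude
$O(N^2\sum_{p>z}1/\kappa_p)$ pairs, uniformly in $z$. Taking first $z$ and then
$N$ large, we find an admissible pair which satisfies \eqref{eq:crt} and is not
excluded by any prime. Each $m_t$ is then squarefree with no prime factor in
$\mathcal T_V$, and
\[
 F(x+th)=\xi(x+th)F'(d_t)F'(m_t)\in\xi(1+tb)F'(d_t)V.
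\]
As $V$ was arbitrary, \eqref{eq:plant} follows.
\end{proof}

\subsection{Algebraic relations along progressions}
Next we determine which $\ell$-adic characters satisfy a polynomial relation.

\begin{lemma}\label{le:character}
Let $L$ be a non-archimedean local field of residue characteristic $\ell$, with
maximal ideal $\mathfrak m$, and assume that $\ell\mid R$. Let
$\xi\colon\Z_\ell^\times\to1+\mathfrak m$ be a continuous homomorphism, and let
$P\neq0$ be a polynomial over $L$ such that
\[
 P\big(\xi(x),\xi(x+b),\dots,\xi(x+sb)\big)=0\qquad(x\in1+R\Z_\ell).
\]
Then $\xi(y)^E=y^B$ identically for some integers $E\geq1$ and $B$, with $B=0$ if
$L$ has positive characteristic.
\end{lemma}
\begin{proof}
Let $\alpha=(\alpha_0,\dots,\alpha_s)$ run over the exponents which occur in $P$.
The rational functions $\sum_t\alpha_t/(x+tb)\in\Q(x)$ are distinct. So we can
choose a positive integer $x_0\equiv1\bmod R$ such that, with $a_t=x_0+tb$, the
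numbers $\theta_\alpha=\sum_t\alpha_t/a_t\in\Z_\ell$ are distinct. Substituting
$x=x_0+z$ gives
\begin{equation}\label{eq:xi}
 \sum_\alpha c_\alpha\,\xi\Big(\prod_t(1+z/a_t)^{\alpha_t}\Big)=0
 \qquad(z\in R\Z_\ell),
\end{equation}
with constants $c_\alpha\in L^\times$.

Suppose first that $L$ has characteristic $0$. Near $0$, the map
$\log\circ\,\xi\circ\exp$ is continuous and additive, so it is multiplication by
some $\sigma\in L$. Thus $\xi(1+z)=(1+z)^\sigma$ for small $z$. By \eqref{eq:xi},
the power series $u_\alpha=\prod_t(1+z/a_t)^{\sigma\alpha_t}$ are linearly
dependent. Take a shortest linear relation among them over $L(z)$ and write it as
$1=\sum_{\alpha\neq\beta}g_\alpha u_\alpha/u_\beta$, with non-zero
$g_\alpha\in L(z)$. The logarithmic derivatives of the $u_\alpha$ are rational,
so differentiating gives a shorter relation, which must be trivial. Hence for
some $\alpha\neq\beta$,
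\[
 \frac{g_\alpha'}{g_\alpha}=-\sum_t\frac{\sigma(\alpha_t-\beta_t)}{z+a_t}.
\]
The residues on the left are integers, so $\sigma=B'/E'$ is rational. The
character $\xi(y)^{E'}y^{-B'}$ is trivial near $1$ and thus has finite order, as
required.

Now suppose that $L$ has characteristic $\ell$ and that $\xi$ has infinite order.
For $j\geq2$ write $\xi(1+\ell^j)=1+\varepsilon_j$. Then $\varepsilon_j\to0$, and
$\varepsilon_j\neq0$ because $1+\ell^j$ topologically generates the open subgroup
$1+\ell^j\Z_\ell$. Every element of $1+\ell^{2j}\Z_\ell$ has the form
$(1+\ell^j)^{\ell^j\theta}$ with $\theta\in\Z_\ell$, and $\xi$ maps it to
$(1+\varepsilon_j^{\ell^j})^\theta$. Moreover,
\[
 \prod_t(1+\ell^j/a_t)^{\alpha_t}\equiv(1+\ell^j)^{\theta_\alpha}\bmod\ell^{2j}.
\]
Therefore \eqref{eq:xi} with $z=\ell^j$ yields, for large $j$,
\begin{equation}\label{eq:small}
 |S(\varepsilon_j)|=O\big(|\varepsilon_j|^{\ell^j}\big),\qquad\text{where }
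 S(T)=\sum_\alpha c_\alpha(1+T)^{\theta_\alpha}\in L[[T]].
\end{equation}
The series $S$ is non-zero. Indeed, the $\theta_\alpha$ are distinct modulo some
$\ell^i$, and $L[T]/(T^{\ell^i})$ is the group algebra of the cyclic group of
order $\ell^i$ generated by $1+T$. The coefficients of $S$ are bounded, so
$|S(\varepsilon)|$ is a fixed positive multiple of a fixed power of
$|\varepsilon|$ for all small $\varepsilon$. This contradicts \eqref{eq:small}.
\end{proof}

\begin{proposition}\label{pr:criterion}
Let $K$ be a finitely generated field and let $f\colon\N\to K$ be multiplicative,
with no zeros in $\N_R$. Suppose that a non-zero polynomial $P$ over $K$
satisfies
\[
 P\big(f(x),f(x+h),\dots,f(x+sh)\big)=0
\]
for all admissible $(x,h)$. Then there are $Q,e\in\N$ and $r\in\Z$, with $r=0$ in
positive characteristic, such that $(f(n)/n^r)^e=1$ for all $n\in\N_Q$.
\end{proposition}
\begin{proof}
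The fields $\Q_2$ and $\mathbb F_p((T))$ have infinite transcendence degree over
their prime fields. Hence $K$ embeds in a finite extension $L$ of one of them.
Let $v\colon L^\times\to\Z$ be the valuation of $L$, and let $\mathcal O$,
$\mathfrak m$ and $\ell$ be its ring of integers, maximal ideal and residue
characteristic. We deal first with the valuation of $f$ and then with its unit
part.

Write $P=\sum_\alpha P_\alpha Y^\alpha$ with all $P_\alpha\neq0$. In a vanishing
sum of non-zero terms, two of the terms have the same valuation. So for
admissible $(x,h)$, the vector $w=(v(f(x+th)))_t$ is a zero of the non-zero
polynomial
\[
 \prod_{\alpha\neq\beta}\big(v(P_\alpha)-v(P_\beta)+(\alpha-\beta)\cdot w\big).
\]
The zero set of a non-zero polynomial over a local field is closed and contains
no product of infinite sets. Thus Lemma \ref{le:rigid} applies to $F=v\circ f$,
viewed as a map to the additive group $\Z_2$. We obtain a continuous homomorphism
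$\xi_0\colon\Z_2^\times\to\Z_2$ with $v\circ f=\xi_0$ on some $\N_{Q_0}$. If
$\xi_0\neq0$, then its kernel is $\{\pm1\}$. For distinct primes
$p,q\in\N_{Q_0}$, the values $\xi_0(p)$ and $\xi_0(q)$ would then be non-zero
integers, with $p^{\xi_0(q)}q^{-\xi_0(p)}$ in the kernel. This is impossible, so
$\xi_0=0$. After enlarging $R$ we have $f(\N_R)\subset\mathcal O^\times$.

Choose $j\geq1$ such that $\Gamma=1+\mathfrak m^j$ is torsion-free, and let $e_0$
be its index in $\mathcal O^\times$. The coordinatewise $e_0$-th power map sends a
hypersurface into a hypersurface. Hence $F=f^{e_0}\colon\N_R\to\Gamma$ also
satisfies a non-zero polynomial relation on admissible pairs. By Lemma
\ref{le:rigid}, after enlarging $R$ again we have $\ell\mid R$ and $f^{e_0}=\xi$
on $\N_R$, for a continuous homomorphism $\xi\colon\Z_\ell^\times\to\Gamma$. The
admissible pairs are dense in $(1+R\Z_\ell)\times(b+R\Z_\ell)$, so Lemma
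\ref{le:character} applies to $\xi$. It follows that
\[
 f(n)^e=n^B\qquad(n\in\N_R)
\]
for some $e\geq1$ and $B\in\Z$, with $B=0$ in positive characteristic.

It remains to see that $e\mid B$ in characteristic $0$. The algebraic numbers in
$K$ form a number field, because $K$ is finitely generated. Take a prime
$p\nmid R$ which is unramified in this field, and compare the valuations of the
two sides of $f(p)^e=p^B$ at a prime above $p$.
\end{proof}

\subsection{Multiplicative automatic sequences}
We need the following consequence of the main theorem of \cite{KLM}.

\begin{theorem}\label{th:KLM}
Let $k\geq2$ and let $a\colon\N\to K$ be multiplicative and $k$-automatic.
Suppose that $k$ is not a prime power, or that $k$ is a power of a prime $p$ and
$a$ vanishes on $p\N$. Then $a$ is eventually periodic.
\end{theorem}
\begin{proof}
The non-zero values of $a$ generate a finitely generated group with cyclic
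torsion, which embeds in $\C^\times$. So, as observed in \cite{BellSm}, we may
take $K=\C$. By \cite[Theorem 1.1]{KLM}, there is a prime $p'$ such that $a$ is
$p'$-automatic and agrees on $\N_{p'}$ with an eventually periodic function. This
settles the case where $k$ is a power of $p'$. Otherwise $a$ is automatic in two
multiplicatively independent bases, and so it is eventually periodic by Cobham's
theorem \cite{Cobham}.
\end{proof}

\section{Proof of the main theorems in the dense case}\label{s:dense}

Let $f$ be multiplicative and $k$-dynamical, with $k\geq1$, and let $\Delta$ and
$n_*$ be as in Proposition \ref{pr:transfer}. We say that $f$ is \emph{dense} if
it has no zeros in $\N_\Delta$, and \emph{sparse} otherwise. In this section $f$
is dense.

\begin{proposition}\label{pr:power}
There are $Q,e\in\N$ and $r\in\Z$, with $r=0$ in positive characteristic, such
that $\omega(n)=f(n)/n^r$ satisfies $\omega(n)^e=1$ for all $n\in\N_Q$.
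\end{proposition}
\begin{proof}
Put $s=\dim X+2$ and $W=(s+1)!\,\Delta$. If $k=1$, let $M=\Delta$. If $k\geq2$,
let $M$ be a power of $k$ greater than $sW+1$. For $0\leq t\leq s$, the sequences
$n\mapsto f(n+tW)$ in the first case, and $y\mapsto f(My+1+tW)$ in the second, are
observables. In both cases Lemma \ref{le:relation} gives a homogeneous $P\neq0$
with
\begin{equation}\label{eq:P}
 P\big(f(n),f(n+W),\dots,f(n+sW)\big)=0\qquad(n\equiv1\bmod M,\ n>1).
\end{equation}

Let $d\in\N$ with $d\equiv1\bmod WM$, and consider large $x$ such that
\[
 x\equiv1\bmod M,\qquad x\equiv dW\bmod d^2.
\]
Then $x=dn$ with $n\equiv1\bmod M$. Moreover, $n+tW\equiv(t+1)W\bmod d$ is coprime
to $d$ for $0\leq t\leq s$. Thus $f(x+tWd)=f(d)f(n+tW)$. By \eqref{eq:P} and
homogeneity,
\begin{equation}\label{eq:Pd}
 P\big(f(x),f(x+Wd),\dots,f(x+sWd)\big)=0.
\end{equation}
Proposition \ref{pr:transfer}, with $q=d^2$, now removes the condition modulo
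$d^2$. That is, \eqref{eq:Pd} holds whenever $x\equiv1\bmod M$ and
\[
 n_*N\leq x,\qquad x+sWd<(n_*+1)N,
\]
where $N$ is any positive integer if $k=1$, and any power of $k$ divisible by $M$
if $k\geq2$.

Here $P$, $M$ and $n_*$ do not depend on $d$, and $h=Wd$ runs over all positive
integers congruent to $W$ modulo $W^2M$. Every prime factor of $W^2M$ divides
$W$. So Proposition \ref{pr:criterion} applies with $R=W^2M$ and $b=W$, over a
finitely generated field containing the values of $f$ and the coefficients of
$P$.
\end{proof}

The sequence $\omega$ is multiplicative and $k$-dynamical. It remains to control
it at the powers of the primes dividing $Q$.

\subsection{Ordinary recurrences}

\begin{proof}[Proof of Theorem \ref{th:A} in the dense case]
Let $\Delta'$ be the modulus provided by Proposition \ref{pr:transfer}(1) for
$\omega$, and let $1\leq c\leq\Delta'$. Every positive
$x\equiv c\bmod\Delta'Qc^2$ is the product of $c$ and an integer coprime to $Qc$,
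so $\omega(x)^e=\omega(c)^e$. By Proposition \ref{pr:transfer}(1), this identity
holds for all large $x\equiv c\bmod\Delta'$. Hence $\omega$ takes finitely many
values. By Lemma \ref{le:finite} it is eventually periodic, and we take
$\chi=\omega$.
\end{proof}

\subsection{Recurrences on digits}
Now let $k\geq2$ and put $\eta=\omega^e$, so that
\begin{equation}\label{eq:eta}
 \eta(n)=\prod_{p\mid Q}\eta\big(p^{\nu_p(n)}\big).
\end{equation}
In the next proof we compare two arguments of which only one is highly divisible
by $q$. This technique is taken from \cite[Section 5]{KLM}, where it is applied
to the finite kernel of an automatic sequence.

\begin{lemma}\label{le:constant}
Let $q\mid Q$ be a prime such that $k$ is not a power of $q$. Then
$a\mapsto\eta(q^a)$ is eventually constant.
\end{lemma}
\begin{proof}
Give $\N$ the topology associated with the $k$-dynamical sequence $\eta$. By the
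pigeonhole principle, some irreducible component $Y$ contains integers $n<n'$
with $Q\mid D$, where $D=n'-n$. We claim that, for every $j\geq1$,
\begin{equation}\label{eq:shift}
 \eta(x)=\eta(x+k^jD)
\end{equation}
for all integers $x\in[k^jn,k^j(n+1))$ with at most $Q$ exceptions.

Choose $J$ with $2^J\geq k^j$. Since $Y$ is irreducible, some residue class
$c\bmod Q^J$ meets $Y$ in a dense subset. For each prime $p\mid Q$ there is at most
one $0\leq u<k^j$ with $p^J\mid k^jc+u$. For every other $u$, the valuations
$\nu_p(k^jy+u)$ with $p\mid Q$ are the same for all $y\equiv c\bmod Q^J$. By
\eqref{eq:eta}, the observable $y\mapsto\eta(k^jy+u)$ is constant on this class.
It is therefore constant on $Y$, and comparing $y=n$ with $y=n'$ proves the
claim.

Put $\beta_j=\nu_q(k^jD)$, and let $a>\beta_j$ satisfy $q^{a+1}Q(Q+1)\leq k^j$. By
the Chinese Remainder Theorem, the interval $[k^jn,k^j(n+1))$ contains more than
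$Q$ integers $x$ with
\[
 x\equiv q^a\bmod q^{a+1},\qquad
 x\equiv1\bmod p\quad\text{for all primes }p\mid Q,\ p\neq q.
\]
One of them satisfies \eqref{eq:shift}. The number $x+k^jD$ has $q$-adic valuation
$\beta_j$ and is not divisible by any other prime factor of $Q$. Hence
$\eta(q^a)=\eta(q^{\beta_j})$.

We have shown that $\eta(q^a)$ is constant in the range
\[
 j\nu_q(k)+\nu_q(D)\leq a\leq j\log_qk-C,
\]
where $C$ does not depend on $j$. By assumption $\nu_q(k)<\log_qk$. So for large
$j$ consecutive ranges share an integer, and together they cover all large $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B} in the dense case]
If $k$ is not a prime power, put $\chi=\omega$. If $k$ is a power of $p$, let
$\chi$ be the product of $\omega$ and the indicator function of $\N_p$. In both
cases $\chi$ is multiplicative and $k$-dynamical. By \eqref{eq:eta} and Lemma
\ref{le:constant}, $\chi^e$ takes finitely many values, and hence so does $\chi$.
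By Lemma \ref{le:finite} and Theorem \ref{th:KLM}, $\chi$ is eventually periodic.
This gives \eqref{eq:A} in the first case. In the second it gives \eqref{eq:B}
with $g(i)=f(p^i)$, which is dynamical by Lemma \ref{le:converse}.
\end{proof}

\section{Proof of the main theorems in the sparse case}\label{s:sparse}

Assume now that $f$ is sparse, so that $f(q^a)=0$ for some prime $q\nmid\Delta$
and some $a\geq1$. Then $f$ vanishes on the class $q^a\bmod q^{a+1}$, which meets
every class modulo $\Delta$. If $k=1$, Proposition \ref{pr:transfer}(1) shows that
$f(x)=0$ for all $x\geq n_*$. This completes the proof of Theorem \ref{th:A}.

Let $k\geq2$. Proposition \ref{pr:transfer}(2), with $M=1$ and $H=0$, gives
\begin{equation}\label{eq:vanish}
 f(x)=0\qquad\text{for all }x\in\bigcup_{i\geq0}I_i.
\end{equation}
We shall pump the digits of an integer $m$ until we reach a multiple of $m$, as in
\cite{Schutz} and \cite[Proposition 6.1]{KLM}. The usual pumping lemma is not
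available, since there are infinitely many states. Lemma \ref{le:orbit} is a
substitute for it when $m$ is close to a power of $k$.

\begin{proposition}\label{pr:primes}
Only finitely many primes divide elements of the support of $f$.
\end{proposition}
\begin{proof}
The sequences $k^i$ and $k^i-1$ ($i\geq1$) are orbits of the continuous maps
$n\mapsto kn$ and $n\mapsto kn+k-1$. Fix a modulus $M$ and a threshold $i_*$ for
which the conclusion of Lemma \ref{le:orbit} holds for both.

Suppose that the proposition fails. Then there are pairwise coprime integers
$m_1,m_2,\ldots>1$, all coprime to $k$, at which $f$ does not vanish. The numbers
$\log_k(m_1\cdots m_j)$ include pairs which are arbitrarily close modulo $1$.
Dividing two such products, we find $m>1$ coprime to $k$ with $f(m)\neq0$ and
\[
 m=k^t+\beta,\qquad 0<|\beta|<k^{t-i_*},
\]
for integers $t$ and $\beta$. In particular $t>i_*$. Put $y_i=k^i$ if $\beta>0$
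and $y_i=k^i-1$ if $\beta<0$. Let $z$ be the word of length $t-i_*$ with
$[z]\equiv\beta\bmod k^{t-i_*}$. Then
\[
 T_z(y_{i_*+i})=k^{t+i}+\beta\qquad(i\geq0).
\]

Let $L\in\N$ be coprime to $k$, and let $E$ be the order of $k$ modulo $Lm^2$. The
closed set $\{y:f(T_z(y))=0\}$ does not contain $y_{i_*}$. By Lemma
\ref{le:orbit}, there are arbitrarily large multiples $i$ of $ME$ with
$f(k^{t+i}+\beta)\neq0$. For these $i$ we have $k^{t+i}+\beta\equiv m\bmod Lm^2$.
So the integer $n=(k^{t+i}+\beta)/m$ satisfies $n\equiv1\bmod Lm$, and $f(n)\neq0$
by multiplicativity. Also, $n$ is coprime to $k$, and $\log_kn\to-\log_km$ modulo
$1$ as $i\to\infty$.

The number $\log_km$ is irrational. Hence there is $j\geq1$ such that $-j\log_km$
lies, modulo $1$, in the open interval $(\log_kn_*,\log_k(n_*+1))$. Apply the
previous paragraph $j$ times with sufficiently large $i$, each time taking for $L$
the product of the integers already constructed. We obtain pairwise coprime
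$n_1,\dots,n_j$ in the support of $f$ whose product lies in one of the intervals
in \eqref{eq:vanish}. But $f(n_1\cdots n_j)\neq0$, a contradiction.
\end{proof}

For the last step we use Mahler's theorem on the unit equation \cite{Mahler}: if
$A,B,C$ are non-zero rationals, then $Ay+By'=C$ has only finitely many solutions
in integers $y,y'$ composed of primes from a given finite set.

\begin{proposition}\label{pr:finite}
There are only finitely many $n$ with $k\nmid n$ and $f(n)\neq0$.
\end{proposition}
\begin{proof}
For a word $z$, the set $U_z=\{n:f(T_z(n))\neq0\}$ is open. If the proposition
fails, then for every $j\geq1$ there is a word $z$ of length $j$, ending in a
non-zero digit, for which $U_z$ is infinite. Since $\N$ has finitely many
irreducible components, we can find two such words $z,z'$ of different lengths and
a component $Y$ such that $Y\cap U_z$ and $Y\cap U_{z'}$ are both infinite. The
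set $Y\cap U_z\cap U_{z'}$ is then dense in $Y$. It is infinite, because finite
sets are closed.

For every $n$ in this set, $y=T_z(n)$ and $y'=T_{z'}(n)$ belong to the support of
$f$ and satisfy
\[
 k^{-|z|}y-k^{-|z'|}y'=k^{-|z|}[z]-k^{-|z'|}[z'].
\]
The right-hand side is non-zero, since it is the difference of two base-$k$
fractions whose last non-zero digits are in different places. Together with
Proposition \ref{pr:primes}, this contradicts Mahler's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B} in the sparse case]
If $k$ is not a prime power, then it divides no prime power. By Proposition
\ref{pr:finite}, $f$ vanishes at all but finitely many prime powers. So $f$ has
finite support, and \eqref{eq:A} holds with $r=0$ and $\chi=f$.

If $k$ is a power of $p$, let $\chi$ be the product of $f$ and the indicator
function of $\N_p$. It has finite support by Proposition \ref{pr:finite}. Then
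\eqref{eq:B} holds with $r=0$ and $g(i)=f(p^i)$, and $g$ is dynamical by Lemma
\ref{le:converse}.
\end{proof}

\section{Remarks}\label{s:remarks}

\subsection{Integer sequences}
For integer values, Theorem \ref{th:A} takes a particularly simple form.

\begin{corollary}
If a multiplicative function $f\colon\N\to\Z$ satisfies a recurrence
\eqref{eq:rec} with complex coefficients, then $\sum_{n\geq1}f(n)z^n$ is a
rational function.
\end{corollary}
\begin{proof}
By Remark \ref{rk:periodic} we may assume that the function $\chi$ in \eqref{eq:A}
has a period $M$. Then $f(M+1)=(M+1)^r$ is an integer, so $r\geq0$.
\end{proof}

\subsection{Classical functions}
In both theorems there is a modulus $M$ such that $f(q)\in\{0,q^r\}$ and
$f(q^2)=f(q)^2$ for all large primes $q\equiv1\bmod M$. Over $\C$, the first
condition fails for the Liouville function. The second fails for the M\"obius
function, Euler's function, the divisor sums $\sigma_j$ and Ramanujan's $\tau$.
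None of these is therefore $k$-dynamical for any $k\geq1$.

\subsection{Limits of the method}
Theorem \ref{th:B} contains the $k$-regular case of \cite{BellSm}, since linear
transitions make $g$ a linear recurrence sequence. It does not reprove the
theorem of that paper on general Mahler series, whose coefficients are not given
by a recursion as in Definition \ref{def:dyn}.

It also matters that \eqref{eq:rec} is solved for the last term. An implicit
equation $P(n,f(n),\dots,f(n+d))=0$ can have other multiplicative solutions, such
as $\sqrt n$ or the Liouville function. We do not know whether every nowhere
vanishing complex solution of a non-trivial equation of this kind satisfies
$f(n)^e=n^B$ on some $\N_Q$, with integers $e\geq1$ and $B$. Our argument does not
decide this, because Proposition \ref{pr:transfer} uses the fact that each state
determines the next.

\end{document}
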